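\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill $\Box$\par\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bF}{\bar{\mathcal{F}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{Lifetimes of Noise-Induced States for Reaction-Diffusion Systems with Fast Diffusion and Stochastic Neumann Boundary Conditions}
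\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Large mass-conserving boundary noise, combined with diffusion of rate $\eps^{-2}$, is known to change the effective reaction equation for the mean concentrations. We determine how the system departs from this equation and how long its stable states last. For polynomial reactions of degree $m\ge3$, with any number of species and in any dimension, we prove a large deviation principle in which all deviations are jumps. The Arrhenius time $\exp(c\eps^{-2})$ is replaced by $\exp(c\eps^{-\theta})$ with $\theta=4k/(k(m-1)+1)$, and we identify $c$. The integer $k$ is the first order of perturbation theory at which the noise can change the mass. In a scalar bistable equation the noise selects the state farther from the unstable one, which need not minimize the effective potential.

For the nonlinear heat equation on the square we compute $k$ for every set of forced Fourier modes. Each of the exponents $\frac43,\frac85,\frac{12}7,\dots$ occurs, and in the remaining case transitions are impossible.
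\end{abstract}

\section{Introduction}

A chemical reactor or a heated body exchanges matter and energy with its surroundings through its wall, and this exchange fluctuates. If diffusion is fast, the mean concentrations follow an ordinary differential equation, whose stable equilibria are the states in which the system is observed. This paper is about how long these states last and how they are left.

On a bounded domain $G\subset\R^d$ we consider $n$ species $u=(u_1,\dots,u_n)$ satisfying
\begin{equation}\label{spde}
\begin{aligned}
\partial_tu&=\eps^{-2}\cA u+\cF(u)&&\text{in }G,\\
\eps^{-2}d_i\,\partial_\nu u_i&=\eps^{-1}\partial_tW_i&&\text{on }\partial G,\quad i=1,\dots,n,\\
u(0)&=u_0 .
\end{aligned}
\end{equation}
Here $\cA=\operatorname{diag}(d_i\Delta)$ with $d_i>0$, the reaction $\cF$ is a polynomial of degree $m$, and $W$ is a Wiener process on $\partial G$ with $\int_{\partial G}W=0$.

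Equations with boundary noise go back to Da Prato and Zabczyk \cite{DZ93} and Sowers \cite{So}. Cerrai and Freidlin \cite{CF} obtained the fast diffusion limit for a flux of order one. Mohammed and Bl\"omker \cite{MB} studied the much larger flux in \eqref{spde}. (Our normalization gives the mild equation of their first case.) They showed that on bounded time intervals the spatial mean of $u$ follows
\begin{equation}\label{ode}
\partial_tb=\bF(b),
\end{equation}
where $\bF$ contains reaction terms that are absent from $\cF$. Noise can therefore create or stabilize equilibria. Since \eqref{ode} is deterministic, it does not tell how long they survive.

Cerrai and Paskal \cite{CP} solved the exit problem under fast diffusion for small noise and Lipschitz reactions. Their answer is of Freidlin--Wentzell type: the system leaves along a continuous path, after an Arrhenius time. The classical large deviation theory for averaging \cite[Chapter 7]{FW} has the same form, also for quadratic coupling to a fast Ornstein--Uhlenbeck process (OU-process) \cite{BGTV}. For \eqref{spde} it suggests lifetimes $\exp(c\eps^{-2})$.

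We show that for $m\ge3$ there is a cheaper mechanism. A burst of the noise of amplitude $\Lambda\gg1$, lasting a time of order $\eps^2$, has probability about $\exp(-c\Lambda^2)$. The burst carries no mass, but through the reaction it changes the mean by
\[
\eps^2\Lambda^mM_1+\eps^4\Lambda^{2m-1}M_2+\eps^6\Lambda^{3m-2}M_3+\cdots,
\]
where the $M_j$ depend on its shape. If $M_k$ is the first of them that does not vanish identically, then a change of order one needs $\Lambda^2=\eps^{-\theta}$, with
\begin{equation}\label{theta}
\theta=\frac{4k}{N}<2,\qquad N=k(m-1)+1 .
\end{equation}
Theorem \ref{thm1} makes this into a large deviation principle with speed $\eps^{-\theta}$. Its paths of finite cost solve \eqref{ode} except for jumps, and the cost of a jump is homogeneous of degree $2/N<1$. Theorem \ref{thm2} gives the lifetimes of stable equilibria. Theorem \ref{thm3} gives the transition times and the state selected in the long run for a scalar bistable equation.

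For $d\ge2$ and generic noise we have $k=1$ and $\theta=4/m$. Higher values occur in simple situations. Take the example $\cF(u)=u-u^3$ on the unit square from \cite{MB}, where \eqref{ode} reads $\partial_tb=(1-3C_2)b-b^3$, and let $3C_2<1$. Force one side with the modes $\cos(\pi lx)$, $l\in\Sigma$. Then the transition time $\tau$ between the two stable states behaves as follows (Theorem \ref{square}):
\[
\begin{array}{c|c|c|c|c}
\Sigma&\{1,2\}&\{1,4\}&\{1,2k\}&\{1,3\}\\ \hline
\rule{0pt}{2.6ex}\log\tau\sim&c\,\eps^{-4/3}&c\,\eps^{-8/5}&c\,\eps^{-4k/(2k+1)}&\text{no transition}
\end{array}
\]
The intensities can be chosen so that all these systems have the same effective equation.

Several ideas used here come from earlier work. Nickelsen and Touchette \cite{NT} predicted that time averages of a power $m>2$ of a scalar OU-process deviate through one burst, at speed $T^{2/m}$. Proofs were given by Bazhba, Blanchet, Laeven and Zwart \cite{BBLZ} and by Ferr\'e \cite{Fe}. These are the closest results to ours. They use the excursions of a one-dimensional diffusion, involve no feedback from a slow variable, and correspond to $k=1$. Concave jump costs are known for random walks with stretched exponential tails \cite{Ga}, and exit by one jump is known for L\'evy noise with such tails \cite{IPW}. Our upper bounds rest on the Gaussian isoperimetric inequality, in the way it is used for Wiener chaos by Ledoux \cite{Le}; see also Augeri \cite{Au}.

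What is new is the large deviation and exit theory for the fully nonlinear system, and the sequence of exponents \eqref{theta}. The main step is a deterministic approximation of the solution driven by a typical noise path plus an arbitrary Cameron--Martin shift of norm $O(\Lambda)$. For $k\ge2$ the terms of lower order may be very large during a burst. We control them by showing that the vanishing of $M_1,\dots,M_{k-1}$ forces them to forget the past exponentially fast.

Sections 2 and 3 contain the setting, and Section 4 the main results. Section 5 studies the response to a burst, and Section 6 combines it with averaging. The theorems are proved in Sections 7--9. The last of these also treats the nonlinear heat equation and the cubic auto-catalytic reaction.

\section{Definitions and Assumptions}

The two assumptions of this section hold throughout.

\begin{assumption}
$G\subset\R^d$ is a bounded connected Lipschitz domain, and $\cF:\R^n\to\R^n$ is a polynomial of degree $m\ge3$. Its homogeneous part of degree $m$ is denoted by $\cP$.
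\end{assumption}

Fix $p\ge2dm$. We work in $E=L^p(G;\R^n)$ with norm $\|\cdot\|$, and write $\|\cdot\|_*$ for the norm of $L^{p/m}(G;\R^n)$. By H\"older's inequality, a product of at most $m$ factors from $E$ is bounded in $\|\cdot\|_*$ by a constant times the product of their norms. Let $P_cu=|G|^{-1}\int_Gu\,dx\in\R^n$ and $P_su=u-P_cu$.

The Neumann heat kernel $\Gamma_s$ of $G$ satisfies, on $\bar G\times\bar G$,
\begin{equation}\label{kernel}
\begin{aligned}
0\le\Gamma_s(x,y)&\le Cs^{-d/2}e^{-|x-y|^2/(Cs)}&&(s\le1),\\
\big|\Gamma_s(x,y)-|G|^{-1}\big|&\le Ce^{-\omega s}&&(s\ge1)
\end{aligned}
\end{equation}
for some $\omega>0$. The first bound is in \cite[Theorem 3.2.9]{Da}, and the second follows from it and the spectral gap. After decreasing $\omega$, we obtain
\begin{equation}\label{semi}
\|e^{s\cA}P_sf\|\le Ce^{-\omega s}\|f\|,\qquad
\|e^{s\cA}P_sf\|_{L^\infty}\le Cs^{-1/2}e^{-\omega s}\|f\|_* .
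\end{equation}

\begin{assumption}
$W=\sum_j\phi_jB_j$, where the $B_j$ are independent standard Brownian motions and the profiles $\phi_j:\partial G\to\R^n$ satisfy
\[
\int_{\partial G}\phi_j=0,\qquad\sup_{y\in\partial G}\sum_j|\phi_j(y)|^2<\infty .
\]
\end{assumption}

The sum may have a single term, and the noises of different species may be correlated. We denote the explosion time of $u$ in $E$ by $\zeta\in(0,\infty]$.

During a burst the mean can overshoot and come back. We therefore record an exit only at times when no burst is in progress.

\begin{definition}
Let $L=\log(1/\eps)$. A state $u\in E$ is \emph{calm} if $\|u\|\le L$, and a time $t<\zeta$ is calm if $u(t)$ is. For an open set $D\subset\R^n$ let
\[
\tau_D=\zeta\wedge\inf\{t\ge0:\ t\text{ is calm and }P_cu(t)\notin D\}.
\]
\end{definition}

Constants $C$ may change from line to line, but never depend on $\eps$.

\section{The boundary noise}

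Let $\Psi_j(s,x)\in\R^n$ have the components $\int_{\partial G}\Gamma_{d_is}(x,y)\phi_j^i(y)\,dy$. For a square summable sequence $c\in l_2$ put $\Psi(s)c=\sum_jc_j\Psi_j(s)$. Note that $P_c\Psi=0$. With $B=(B_j)$ extended to negative times, define
\[
\cZ(s)=\int_0^s\Psi(s-r)\,dB(r),\qquad
\cZ_\infty(s)=\int_{-\infty}^s\Psi(s-r)\,dB(r).
\]
The process $\cZ_\infty$ is stationary, and for $s\ge0$
\begin{equation}\label{stat}
\cZ_\infty(s)=\cZ(s)+e^{s\cA}\cZ_\infty(0),\qquad\text{with $\cZ$ independent of $\cZ_\infty(0)$.}
\end{equation}

\begin{lemma}\label{lemZ}
We have
\[
\psi(s):=\Big\|\Big(\sum_j|\Psi_j(s)|^2\Big)^{1/2}\Big\|_{L^p}\le Cs^{-\frac12+\frac1{2p}}e^{-\omega s},
\]
and $\cZ,\cZ_\infty$ are Gaussian processes with continuous paths in $E$.
\end{lemma}

\begin{proof}
For $s\le1$ the function $x\mapsto\int_{\partial G}\Gamma_s(x,y)dy$ is at most $Cs^{-1/2}$ by \eqref{kernel}, and its integral over $G$ is $|\partial G|$. Minkowski's inequality and interpolation give the bound for small $s$. For large $s$ we replace $\Gamma$ by $\Gamma-|G|^{-1}$, which does not change $\Psi_j$.

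Let $0\le\gamma<1/(2p)$ and $Y(s)=\int_{-\infty}^s(s-r)^{-\gamma}\Psi(s-r)dB(r)$. This is Gaussian at each point of $G$, so Minkowski's inequality gives
\[
\EE\|Y(s)\|^p\le C\Big(\int_0^\infty r^{-2\gamma}\psi(r)^2dr\Big)^{p/2}<\infty .
\]
Hence $Y$ is a stationary Gaussian process in $E$ and has all moments. For $\gamma>0$ the factorization formula \cite[Section 5.3]{DZ}
\[
\cZ_\infty(s)=\frac{\sin\pi\gamma}{\pi}\int_{-\infty}^s(s-r)^{\gamma-1}e^{(s-r)\cA}Y(r)\,dr
\]
shows that $\cZ_\infty$ is continuous. By \eqref{stat}, so is $\cZ$.
\end{proof}

We use the fast time $s=\eps^{-2}t$ and write $\hat u(s)=u(\eps^2s)$. After Brownian rescaling, the mild form of \eqref{spde} is
\begin{equation}\label{mild}
\hat u(s)=e^{s\cA}u_0+\eps^2\int_0^se^{(s-r)\cA}\cF(\hat u(r))\,dr+\cZ(s).
\end{equation}
By \eqref{semi} and the contraction principle, \eqref{mild} has a unique maximal continuous solution for every $u_0\in E$ and every continuous path in place of $\cZ$. It exists as long as it stays bounded in $E$. The process $u$ has the strong Markov property.

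Let $\cH$ be the space of compactly supported $h\in L^2(\R;l_2)$, with norm $|h|_2$, and let
\[
Sh(s)=\int_{-\infty}^s\Psi(s-r)h(r)\,dr .
\]

\begin{lemma}\label{gauss}
Let $s_*>0$, and let $\Omega\subset C([0,s_*];E)$ be a Borel set with $\PP(\cZ\in\Omega)\ge\frac12$. Below, $h\in\cH$ is supported in $[0,s_*]$.

(a) For $r\ge0$, outside an event of probability at most $e^{-r^2/2}$, we can write $\cZ=z+Sh$ with $z\in\Omega$ and $|h|_2\le r$.

(b) For each $h$ we have $\PP(\cZ-Sh\in\Omega)\ge\frac14\exp(-\frac12|h|_2^2-2|h|_2)$.
\end{lemma}

\begin{proof}
The Cameron--Martin ball of radius $r$ of $\cZ$ is $\{Sh:|h|_2\le r\}$. Thus (a) is the Gaussian isoperimetric inequality of Borell \cite{Bo} and Sudakov--Tsirelson. By the Cameron--Martin formula, the probability in (b) equals $\EE\big[1_\Omega(\cZ)\exp(-\int h\,dB-\frac12|h|_2^2)\big]$. Chebyshev's inequality gives $\PP(\int h\,dB>2|h|_2)\le\frac14$, and (b) follows.
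\end{proof}

\section{Limiting dynamics and main theorems}

The effective reaction in \eqref{ode} is the polynomial
\[
\bF(b)=\EE\,P_c\cF(b+\cZ_\infty(0)),\qquad b\in\R^n .
\]

\subsection{The index and the cost of a jump}

A burst of shape $h\in\cH$ is described by $\partial_sv=\cA v+g\cP(v)$, with boundary flux $\sum_jh_j(s)\phi_j$ and a small parameter $g$, starting from rest. The coefficients of the formal series $v=\sum_jg^jv_j$ are $v_0=Sh$ and, for $j\ge1$,
\begin{equation}\label{born}
v_j(s)=\int_{-\infty}^se^{(s-r)\cA}f_j(r)\,dr,\qquad
f_j=\text{coefficient of $g^{j-1}$ in }\cP\Big(\sum_{i<j}g^iv_i\Big).
\end{equation}
Both $v_j$ and $f_j$ are homogeneous polynomials of degree $N_j=j(m-1)+1$ in $h$. The mass left behind at order $j$ is
\[
M_j(h)=\int_\R P_cf_j(s)\,ds\in\R^n .
\]
By Lemma \ref{memory} below, this integral converges if $M_1,\dots,M_{j-1}$ vanish on $\cH$.

\begin{definition}
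The \emph{index} $k$ is the smallest $j$ with $M_j\not\equiv0$, and $k=\infty$ if there is none. For finite $k$ we define $N$ and $\theta$ by \eqref{theta}, write $M=M_k$, and put
\[
J(\xi)=\lim_{r\downarrow0}\ \inf\Big\{\tfrac12|h|_2^2:\ h\in\cH,\ |M(h)-\xi|<r\Big\}\in[0,\infty],\qquad\xi\in\R^n .
\]
\end{definition}

The index and $J$ depend on the reaction only through $\cP$. If $n=1$ and $m$ is odd, then $M$ is odd and homogeneous of degree $N$, so that
\begin{equation}\label{scalarJ}
J(\xi)=\tfrac12\big(|\xi|/\mu\big)^{2/N},\qquad\mu=\sup_{|h|_2\le1}M(h)\in(0,\infty).
\end{equation}

\begin{proposition}\label{generic}
Let $d\ge2$ and $Y=\{\phi\in L^m(\partial G;\R^n):\int_{\partial G}\phi=0\}$. There is an open dense subset of $Y$ such that $k=1$ whenever the span of the $\phi_j$ meets it. If this span is dense in $Y$ and $m$ is odd, then $J$ is finite exactly on the linear span of $\cP(\R^n)$.
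\end{proposition}

\begin{definition}
A \emph{jump path} from $x\in\R^n$ is a locally bounded solution of
\begin{equation}\label{jump}
b(t)=\Xi(t)+\int_0^t\bF(b(t'))\,dt',\qquad\Xi(t)=x+\sum_{t_i\le t}\xi_i,
\end{equation}
with at most countably many distinct times $t_i\ge0$ and $\sum|\xi_i|<\infty$. Its \emph{cost} is $\sum_iJ(\xi_i)$. For $O\subset\R^n$, let $V(x,O)$ be the infimum of the costs of jump paths from $x$ that reach $O$.
\end{definition}

\subsection{Statement of the results}

\begin{theorem}[Large deviations]\label{thm1}
Let $k<\infty$, $u_0\in E$ and $T>0$. Suppose that for each $\alpha$ the jump paths from $P_cu_0$ of cost at most $\alpha$ are uniformly bounded up to time $T+1$. Then $\eps^\theta\log\PP(\zeta\le T)\to-\infty$.

Define $I$ on $L^2(0,T;\R^n)$ as the cost on $[0,T)$ for jump paths from $P_cu_0$, and as $\infty$ for all other functions. Then $I$ has compact level sets. If we set $P_cu=0$ on $\{\zeta\le T\}$, then for every Borel set $O\subset L^2(0,T;\R^n)$
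\[
-\inf_{O^\circ}I\le\liminf_{\eps\to0}\eps^\theta\log\PP(P_cu\in O)
\le\limsup_{\eps\to0}\eps^\theta\log\PP(P_cu\in O)\le-\inf_{\bar O}I .
\]
\end{theorem}

The boundedness condition holds if $\langle\bF(b),b\rangle\le C(1+|b|^2)$. Indeed, then $|b(t)|\le e^{Ct}(1+|x|+\sum|\xi_i|)$, and $\sum|\xi_i|$ is controlled by the cost (Lemma \ref{lemJ}). The next theorem needs no such condition.

\begin{theorem}[Lifetimes]\label{thm2}
Let $k<\infty$. Let $b_*$ be a linearly stable equilibrium of \eqref{ode}, meaning that all eigenvalues of $\bF'(b_*)$ have negative real part, and let $\cB$ be its basin of attraction. For a bounded open set $D\ni b_*$ put
\[
V_-=\sup_{K\subset D\cap\cB\ \mathrm{compact}}V(b_*,\R^n\setminus K),\qquad
V_+=\sup_{x\in\bar D}V(x,\R^n\setminus\bar D).
\]
Then $0<V_-\le V_+\le\infty$. Let $u_0\in E$ be such that the forward orbit of $P_cu_0$ under \eqref{ode} lies in $D\cap\cB$. Then, as $\eps\to0$,
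\[
\PP\big(\tau_D>e^{\alpha\eps^{-\theta}}\big)\to1\ \text{ for }\alpha<V_-,\qquad
\PP\big(\tau_D<e^{\beta\eps^{-\theta}}\big)\to1\ \text{ for }\beta>V_+ .
\]
We have $V_-=V_+$, and so $\eps^\theta\log\tau_D\to V_-$ in probability,

(i) if $J$ is finite on $\R^n$, $D\subset\cB$, and $D$ is the interior of $\bar D$;

(ii) for all but countably many sets in any family $(D_\lambda)_{\lambda\in(0,1)}$ of such neighbourhoods of $b_*$ with $\bar D_\lambda\subset D_{\lambda'}\subset\cB$ for $\lambda<\lambda'$.
\end{theorem}

In (i) the boundary of $D$ may be the boundary of the basin. In (ii) there is no condition on $J$, and the $D_\lambda$ need only be bounded and open.

\begin{theorem}[Transitions and selection]\label{thm3}
Let $n=1$ and $k<\infty$, and let $\cF$ have odd degree and negative leading coefficient. Suppose that $\bF$ has exactly three real zeros $b_-<b_0<b_+$, all simple. Then $\zeta=\infty$ and the following holds.

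(a) Let $P_cu_0<b_0$ and $0<r<b_+-b_0$, and let $\tau$ be the first calm time with $|P_cu-b_+|\le r$. Then
\[
\lim_{\eps\to0}\eps^\theta\log\EE\tau=\frac12\Big(\frac{b_0-b_-}{\mu}\Big)^{2/N},
\]
and $\eps^\theta\log\tau$ tends to the same limit in probability.

(b) If $b_+-b_0>b_0-b_-$, then for every $r>0$
\[
\lim_{\eps\to0}\ \limsup_{T\to\infty}\ \sup_{u_0\in E}\frac1T\int_0^T\PP\big(|P_cu(t)-b_+|>r\big)\,dt=0 .
\]
In particular, under any stationary distributions $P_cu\to b_+$ in probability.

The same statements hold with the roles of $b_-$ and $b_+$ exchanged.
\end{theorem}

\begin{remark}
The height of the potential barrier plays no role in Theorem \ref{thm3}. The map $\cF\mapsto\bF$ is the identity plus a linear map that lowers the degree, so every polynomial is an effective reaction. For $\bF(b)=-(b+2)\,b\,(b-3)\big((b-3)^2+1\big)$ we have $\int_{-2}^3\bF=-125/3$. The effective potential then has its global minimum at $-2$, but the system selects $3$.
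\end{remark}

\begin{remark}
If the index is infinite, the proof of Theorem \ref{thm2} applies with any integer $k$ and $M=0$. It shows that $\tau_D>\exp(\eps^{-\theta'})$ with probability tending to one, for every $\theta'<4/(m-1)$. We do not determine the lifetime in this case, except in Theorem \ref{square}. The proofs of the three theorems use the noise only through Lemma \ref{lemZ} and $P_c\Psi=0$. They therefore also cover additive noise in the interior with these properties.
\end{remark}

\section{Bounds for the response to a burst}

From now on $k$ is an integer such that $M_j\equiv0$ for $j<k$. Put $\eta=\omega/(2N)$ and
\[
\rho_h(s)=\Big(\int_{-\infty}^se^{-2\eta(s-r)}|h(r)|^2dr\Big)^{1/2}.
\]
This function satisfies
\begin{equation}\label{rho}
\rho_h\le|h|_2,\qquad\int_\R\rho_h^2=\frac{|h|_2^2}{2\eta},\qquad
\rho_h(r)\le e^{\eta(s-r)}\rho_h(s)\quad(r\le s),
\end{equation}
with equality in the last bound if $h=0$ on $(r,s)$. We write $f_j[h]$ when the dependence on $h$ matters.

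\begin{lemma}\label{memory}
For all $h\in\cH$ and $s\in\R$,
\[
\|v_j(s)\|\le C\rho_h(s)^{N_j}\quad(0\le j<k),\qquad
\|f_j(s)\|_*\le C\rho_h(s)^{N_j}\quad(1\le j\le k).
\]
In particular $|M(h)|\le C|h|_2^N$.
\end{lemma}

\begin{proof}
The bound for $v_0$ follows from the Cauchy--Schwarz inequality, since $\int_0^\infty\psi(r)^2e^{2\eta r}dr<\infty$. Assume the bounds for $v_0,\dots,v_{j-1}$. The term $f_j$ is a sum of $m$-linear expressions in $v_{i_1},\dots,v_{i_m}$ with $i_1+\dots+i_m=j-1$. As $N_{i_1}+\dots+N_{i_m}=N_j$, the bound for $f_j$ follows.

Now let $j<k$. By \eqref{semi} and \eqref{rho},
\begin{equation}\label{high}
\|P_sv_j(s)\|\le C\int_{-\infty}^s(s-r)^{-1/2}e^{-\omega(s-r)}\rho_h(r)^{N_j}dr\le C\rho_h(s)^{N_j}.
\end{equation}
For the mean we switch the burst off at time $s$, that is, we consider $h'=h1_{(-\infty,s]}$. Up to time $s$ we have $f_j[h']=f_j[h]$. Since $M_j(h')=0$,
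\[
|P_cv_j(s)|=\Big|\int_s^\infty P_cf_j[h'](r)\,dr\Big|
\le C\int_s^\infty e^{-N_j\eta(r-s)}\rho_h(s)^{N_j}dr\le C\rho_h(s)^{N_j}.
\]
This completes the induction. The bound on $M$ follows from \eqref{rho} and $N\ge2$.
\end{proof}

The next lemma says that $h$ can be cut into separate bursts wherever $\rho_h$ is small.

\begin{lemma}\label{cut}
For $h\in\cH$ and $s<s'$,
\[
\Big|\int_s^{s'}P_cf_k[h]\,dr-M(h1_{(s,s']})\Big|\le C\rho_h(s)\int_s^{s'}\rho_h^{N-1}dr+C\rho_h(s')^N .
\]
\end{lemma}

\begin{proof}
For fixed $r$, the map $h\mapsto f_k[h](r)$ is the diagonal of a symmetric $N$-linear map, and $h\mapsto\rho_h(r)$ is a seminorm. By Lemma \ref{memory} and polarization, the $N$-linear map is bounded by a constant times the product of the seminorms of its arguments. Therefore
\[
\|f_k[h](r)-f_k[h'](r)\|_*\le C\rho_{h-h'}(r)\big(\rho_h(r)+\rho_{h'}(r)\big)^{N-1}.
\]
Take $h'=h1_{(s,s']}$. Then $\rho_{h'}\le\rho_h$, and $\rho_{h-h'}\le\rho_h(s)$ on $[s,s']$. This gives the first error term. Moreover $f_k[h']=0$ before time $s$, and $\int_{s'}^\infty\|f_k[h']\|_*\le C\rho_h(s')^N$ by Lemma \ref{memory}.
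\end{proof}

\begin{lemma}\label{lemJ}
The function $J$ is lower semicontinuous, $J(0)=0$, and $J(\lambda\xi)=\lambda^{2/N}J(\xi)$ for $\lambda>0$. For every absolutely summable sequence $(\xi_i)$,
\[
J\Big(\sum_i\xi_i\Big)\le\sum_iJ(\xi_i),\qquad
\sum_i|\xi_i|\le C\Big(\sum_iJ(\xi_i)\Big)^{N/2}.
\]
\end{lemma}

\begin{proof}
The first three properties follow from the definition. Lemma \ref{memory} gives $|\xi|\le CJ(\xi)^{N/2}$, which implies the last inequality because $N\ge2$.

Let $h,h'\in\cH$. Let $s$ lie to the right of the support of $h$, and translate $h'$ so that it is supported in $(s,\infty)$. This does not change $M(h')$, and $|h+h'|_2^2=|h|_2^2+|h'|_2^2$. Lemma \ref{cut}, applied to $h+h'$ with $s'\to\infty$, gives
\[
M(h+h')=\int_{-\infty}^sP_cf_k[h]\,dr+M(h')+O(\rho_h(s)).
\]
This tends to $M(h)+M(h')$ as $s\to\infty$. Hence $J$ is subadditive, and lower semicontinuity extends this to series.
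\end{proof}

To compute the index we use long constant bursts. For a profile $\phi$ with $\int_{\partial G}\phi=0$, let $\bar v_\phi$ be the harmonic function with mean zero and $d_i\partial_\nu\bar v_\phi^i=\phi^i$. Testing against Neumann eigenfunctions shows that its components are $\int_0^\infty\int_{\partial G}\Gamma_{d_is}(x,y)\phi^i(y)\,dy\,ds$.

\begin{lemma}\label{static}
Suppose that $P_cf_j[h]\equiv0$ for all $h\in\cH$ and $j<k$, which is no restriction if $k=1$. Let $\phi=\sum_jc_j\phi_j$ be a finite sum. Starting from $\bar v_0=\bar v_\phi$, define $\bar f_j$ by the algebraic rule in \eqref{born} and $\bar v_j=(-\cA)^{-1}P_s\bar f_j$. Then
\[
\lim_{s\to\infty}s^{-1}M_k(c1_{[0,s]})=P_c\bar f_k .
\]
\end{lemma}

\begin{proof}
Take $h=c1_{[0,\infty)}$ in \eqref{born}. By induction, \eqref{semi} and dominated convergence, $v_j(r)\to\bar v_j$ for $j<k$ and $f_k(r)\to\bar f_k$ as $r\to\infty$. Replacing $h$ by $c1_{[0,s]}$ does not change $f_k$ before time $s$. By Lemma \ref{memory}, later times contribute at most $C|c|^N$ to $M_k$.
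\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
By \eqref{kernel} and Schur's test, $\phi\mapsto\bar v_\phi$ is bounded from $Y$ to $L^m(G;\R^n)$. Hence $Q(\phi)=P_c\cP(\bar v_\phi)$ is a continuous polynomial on $Y$. By Lemma \ref{static}, $k=1$ as soon as $Q\ne0$ somewhere on the span of the $\phi_j$. The set $\{Q\neq0\}$ is open and dense unless $Q\equiv0$, which we now exclude.

Choose coordinates with $0\in\partial G$ and $G\subset\{x_1>0\}$. The functions $\chi_r(x)=(x_1+r)|x+re_1|^{-d}$, $0<r<1$, are positive and harmonic near $\bar G$, and bounded in $L^1(G)$. The domain contains a cone with vertex $0$, and $m(d-1)\ge d$. So $\|\chi_r\|_{L^m}\to\infty$ as $r\to0$, by Fatou's lemma. For small $r$ the function $\chi=P_s\chi_r$ therefore has $P_c\chi^m>0$. For $y\in\R^n$ we have $y\chi=\bar v_\phi$ with some $\phi\in Y$, and $Q(\phi)=\cP(y)P_c\chi^m$. Thus the range of $Q$ spans the same space as $\cP(\R^n)$.

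If $m$ is odd, then $J$ is even, so $\{J<\infty\}$ is a linear subspace of $\R^n$ by Lemma \ref{lemJ}. It contains the range of $M$. If the span of the $\phi_j$ is dense, it contains the range of $Q$ by Lemma \ref{static}. Conversely, $M=M_1$ takes its values in the span of $\cP(\R^n)$.
\end{proof}

\section{Averaging over the shifted OU-process}

Fix $T>0$ and put $s_*=(T+1)\eps^{-2}$. For a multi-index $\gamma$ with $|\gamma|\le m$, let $c_\gamma(z)=P_cz^\gamma-\EE P_c\cZ_\infty(0)^\gamma$. By Taylor's formula,
\begin{equation}\label{taylor}
P_c\cF(a+z)-\bF(a)=\sum_{|\gamma|\le m}\frac{\partial^\gamma\cF(a)}{\gamma!}\,c_\gamma(z),\qquad a\in\R^n,\ z\in E .
\end{equation}

\begin{definition}
$\Omega_\eps$ is the set of $z\in C([0,s_*];E)$ with $z(0)=0$, $P_cz\equiv0$, and
\[
\sup_{s\le s_*}\|z(s)\|\le\frac L2,\qquad
\max_{|\gamma|\le m}\ \sup_{s\le s_*}\Big|\eps^2\int_0^sc_\gamma(z(r))\,dr\Big|\le\eps^{1/2}.
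\]
\end{definition}

\begin{lemma}
$\PP(\cZ\in\Omega_\eps)\to1$ as $\eps\to0$.
\end{lemma}

\begin{proof}
By Fernique's theorem on unit intervals and stationarity, the probability that $\sup_{[0,s_*]}\|\cZ_\infty\|>L^{2/3}$ is at most $C\eps^{-2}\exp(-L^{4/3}/C)$, which tends to $0$. Outside this event the first condition holds for small $\eps$, by \eqref{stat}.

The variable $c_\gamma(\cZ_\infty(0))$ is centred and independent of $\cZ$. Hence
\[
\big|\EE\,c_\gamma(\cZ_\infty(0))c_\gamma(\cZ_\infty(s))\big|
=\big|\EE\,c_\gamma(\cZ_\infty(0))\big[c_\gamma(\cZ_\infty(s))-c_\gamma(\cZ(s))\big]\big|\le Ce^{-\omega s}.
\]
So $\eps^2\int_0^sc_\gamma(\cZ_\infty)dr$ has variance at most $C\eps^2$ for $s\le s_*$. By Chebyshev's inequality, with probability at least $1-C\eps^{1/3}$ its modulus is at most $\frac12\eps^{1/2}$ at all points of a grid of spacing $\eps^{-4/3}$. Between grid points it changes by at most $C\eps^{2/3}L^m$. Replacing $\cZ_\infty$ by $\cZ$ changes it by at most $C\eps^2L^m$.
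\end{proof}

We introduce a small parameter, an amplitude and a block length:
\[
g=\eps^{2/N},\qquad\Lambda=g^{-k}=\eps^{-\theta/2},\qquad\ell=\Lambda^2g^{-1/2}.
\]
Since $m\ge3$, they satisfy
\begin{equation}\label{scales}
\eps^2\Lambda^2\le\eps^2\Lambda^{m-1}=g,\qquad\eps^2\ell\le g^{1/2},\qquad\Lambda\ell^{-1/2}=g^{1/4}.
\end{equation}

Let $h\in\cH$ be supported in $[0,s_*]$, with $|h|_2\le H$. A \emph{partition for $h$} is a sequence $s_0=0$, $s_i=s_1+(i-1)\ell$ for $i\ge1$, such that $s_1\in[\ell/2,\ell]$ and
\begin{equation}\label{part}
\sum_i\rho_h(s_i)^2\le\frac{2H^2}{\eta\ell}.
\end{equation}
The integral of the left side over $s_1$ is at most $H^2/(2\eta)$ by \eqref{rho}. So \eqref{part} holds for a set of $s_1$ of measure at least $\ell/4$. We put $t_i=\eps^2s_i$ and $h_i=h1_{(s_{i-1},s_i]}$, and let $q$ be the first index with $t_q>T$. Note that $t_i-t_{i-1}\le g^{1/2}$.

The following deterministic statement is the core of the paper.

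\begin{proposition}\label{key}
Fix $T,H,R>0$. There is $C$ such that the following holds for all small $\eps$. Let $u_0$ be calm, let $z\in\Omega_\eps$, and let $h$ and a partition be as above. Let $u$ solve \eqref{mild} with $z+\Lambda Sh$ in place of $\cZ$. Let $b$ be the jump path from $P_cu_0$ with the jumps $M(h_i)$ at the times $t_i$, $1\le i\le q$. Its cost is at most $\frac12|h|_2^2$.

If $1\le j\le q$ and $|b|\le R$ on $[0,t_j)$, then $u$ exists on $[0,t_j]$, the times $t_1,\dots,t_j$ are calm, and
\begin{equation}\label{approx}
\max_{1\le i\le j}|P_cu(t_i)-b(t_i)|+\|P_cu-b\|_{L^2(0,t_j)}\le Cg^{1/4}.
\end{equation}
\end{proposition}

\begin{proof}
The cost bound holds because $J(M(h_i))\le\frac12|h_i|_2^2$. We write $\rho=\rho_h$, and use $\rho\le H$ and $\int\rho^2\le C$ freely.

\emph{Step 1: the mass produced by $h$.} For $s\le s_q$ let
\[
\Theta(s)=\int_0^sP_cf_k\,dr-\sum_{i\ge1,\ s_i\le s}M(h_i).
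\]
By Lemma \ref{memory}, $|\Theta|\le C_0$, where $C_0$ depends on $H$ but not on $R$ or $T$. Lemma \ref{cut}, \eqref{part} and $N-1\ge2$ give $|\Theta(s_i)|\le C\ell^{-1/2}$. On $[s_{i-1},s_i)$ we then have $|\Theta|\le C\ell^{-1/2}+C\int_{s_{i-1}}^{s_i}\rho^N$. Therefore
\begin{equation}\label{Theta}
\max_i|\Theta(s_i)|+\eps^2\int_0^{s_q}|\Theta|\,ds\le C\ell^{-1/2}+C\eps^2\ell\le Cg^{1/2}.
\end{equation}

\emph{Step 2: removing the large terms.} Define
\[
U=\Lambda\sum_{i=0}^{k-1}g^iv_i,\qquad y(s)=z(s)+e^{s\cA}P_su_0,\qquad w=\hat u-U-y,\qquad a=P_cw .
\]
By Lemma \ref{memory}, $\|U\|\le C\Lambda\rho$. From \eqref{mild}, \eqref{born} and $\Lambda g^k=1$ we obtain
\begin{equation}\label{weq}
w(s)=P_cu_0+\int_0^se^{(s-r)\cA}\big[\eps^2\cF(y+w)+f_k+\cR\big]dr,
\end{equation}
where
\[
\cR=\eps^2\big[\cF(U+y+w)-\cF(y+w)-\cP(U)\big]+\Big[\eps^2\cP(U)-\Lambda\sum_{i=1}^kg^if_i\Big].
\]
Let $\sigma$ be the supremum of the $s\le s_j$ such that the solution exists on $[0,s]$ and satisfies $|a|\le R+C_0+1$ and $\|P_sw\|\le L$ there. We work on $[0,\sigma)$, where $\|y+w\|\le CL$.

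The first bracket in $\cR$ consists of terms of degrees $1,\dots,m-1$ in $U$. For the second, note that $\eps^2\cP(U)=\Lambda g\,\cP(\sum_{i<k}g^iv_i)$. By the definition of the $f_i$, only terms carrying a factor $\Lambda g^{k+1}=g$ remain, and each has degree at least $m$ in $h$. Hence, by \eqref{scales} and Lemma \ref{memory},
\[
\|\cR\|_*\le CL^m\big(\eps^2\Lambda\rho+g\rho^2\big).
\]
The Cauchy--Schwarz inequality gives $\int_0^{s_*}\rho\le C\eps^{-1}$, and $\eps\Lambda\le g^{1/2}$. Thus
\begin{equation}\label{Rbound}
\sup_{[0,\sigma)}\|\cR\|_*\le CL^mg,\qquad\int_0^\sigma\|\cR\|_*\,ds\le CL^mg^{1/2}.
\end{equation}
We apply $P_s$ to \eqref{weq} and estimate the term $f_k$ as in \eqref{high}. This gives
\begin{equation}\label{Psw}
\|P_sw(s)\|\le C\rho(s)^N+CL^mg\le C .
\end{equation}

\emph{Step 3: averaging.} By \eqref{weq}, $a'=P_c[\eps^2\cF(y+w)+f_k+\cR]$. In particular $\int_0^\sigma|a'|\le CL^m$. By \eqref{semi} and \eqref{Psw},
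\begin{align*}
\eps^2\int_0^\sigma\|\cF(y+w)-\cF(z+a)\|_*\,ds
&\le C\eps^2L^{m-1}\int_0^{s_*}\big(Le^{-\omega s}+\rho^N+L^mg\big)ds\\
&\le CL^{2m}g .
\end{align*}
Next we use \eqref{taylor}, integrate by parts, and recall that $a$ is bounded and $z\in\Omega_\eps$:
\[
\Big|\eps^2\int_0^s\big[P_c\cF(z+a)-\bF(a)\big]dr\Big|
\le C\eps^{1/2}\Big(1+\int_0^\sigma|a'|\Big)\le CL^mg^{1/2}.
\]
Together with \eqref{Rbound}, these estimates yield
\[
a(s)=P_cu_0+\eps^2\int_0^s\bF(a)\,dr+\int_0^sP_cf_k\,dr+O(L^{2m}g^{1/2}).
\]

\emph{Step 4: conclusion.} Let $\chi(s)=a(s)-b(\eps^2s)-\Theta(s)$. We subtract \eqref{jump} from the last identity and use that $\bF$ is Lipschitz on bounded sets. This gives
\[
|\chi(s)|\le C\eps^2\int_0^s\big(|\chi|+|\Theta|\big)dr+CL^{2m}g^{1/2}.
\]
By \eqref{Theta} and Gronwall's lemma, $|\chi|\le CL^{2m}g^{1/2}\le g^{1/4}$ for small $\eps$. So $|a|\le R+C_0+\frac12$ and $\|P_sw\|\le L/2$ on $[0,\sigma)$. The solution is bounded there, so it extends beyond $\sigma$, and continuity forces $\sigma=s_j$.

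By \eqref{part} and \eqref{scales},
\[
\|U(s_i)\|\le C\Lambda\ell^{-1/2}=Cg^{1/4},\qquad
\eps^2\int_0^{s_j}\|U\|^2ds\le C\eps^2\Lambda^2\le Cg .
\]
Since $P_c\hat u(s)-b(\eps^2s)=P_cU+\chi+\Theta$, the bound \eqref{approx} follows from \eqref{Theta} and $|\Theta|\le C_0$. Finally, for $1\le i\le j$ we have $\|\hat u(s_i)\|\le L/2+CLe^{-\omega\ell/2}+C\le L$.
\end{proof}

We now combine Proposition \ref{key} with the two parts of Lemma \ref{gauss}.

\begin{corollary}\label{upper}
Let $X\subset\R^n$ and $\alpha,T>0$. Suppose that the jump paths from points of $X$ of cost at most $\alpha$ are uniformly bounded up to time $T+1$. For small $\eps$ and all calm $u_0$ with $P_cu_0\in X$, the following holds with probability at least $1-\exp(-\alpha\eps^{-\theta})$.

(a) $\zeta>T$. There are calm times $0=t_0<\dots<t_q$, with $t_q>T$ and gaps at most $g^{1/2}$, and a jump path $b$ from $P_cu_0$ of cost at most $\alpha$, such that \eqref{approx} holds with $j=q$.

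(b) At every calm time $t\le T$, the mean $P_cu(t)$ is within $Cg^{1/4}$ of a point reached by time $T+1$ by some jump path from $P_cu_0$ of cost at most $\alpha$.
\end{corollary}

\begin{proof}
By Lemma \ref{gauss}(a), with the stated probability $\cZ=z+\Lambda Sh$, where $z\in\Omega_\eps$ and $\frac12|h|_2^2\le\alpha$. Proposition \ref{key} gives (a).

For (b), let $t=\eps^2s\le T$ be calm. Let $\tilde u$ be the solution of \eqref{mild} with the same $z$ and with $\tilde h=h1_{[0,s]}$ in place of $h$. It agrees with $\hat u$ up to time $s$, and for $s'\ge s$
\[
\tilde u(s')=e^{(s'-s)\cA}\big(\hat u(s)-z(s)\big)+z(s')+\eps^2\int_s^{s'}e^{(s'-r)\cA}\cF(\tilde u)\,dr .
\]
The first two terms are bounded by $C_1L$ for some constant $C_1$. As long as $s'\le s+\ell$ and $\|\tilde u\|\le2C_1L$, the last term is bounded by $C\eps^2\ell L^m\le g^{1/4}$. Hence $\|\tilde u\|\le2C_1L$ and $|P_c\tilde u-P_cu(t)|\le Cg^{1/4}$ on all of $[s,s+\ell]$. This interval contains a point $s_i$, $1\le i\le q$, of a partition for $\tilde h$. Proposition \ref{key}, applied to $\tilde h$, gives (b).
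\end{proof}

We shall use the following consequence of Gronwall's lemma, and refer to it as \emph{continuity of jump paths}. Let $b$ solve \eqref{jump} on $[0,T]$, and let $\Xi^l\to\Xi$ in $L^1(0,T)$, with the $\Xi^l$ uniformly bounded. Then the corresponding paths $b^l$ exist on $[0,T]$ for large $l$, and $b^l-\Xi^l\to b-\Xi$ uniformly.

\begin{corollary}\label{lower}
(a) Let $b$ be a jump path from $x$ on $[0,T]$ of cost less than $\beta$, and let $\delta>0$. There is $r>0$ such that for small $\eps$ and all calm $u_0$ with $|P_cu_0-x|<r$, the following holds with probability at least $\exp(-\beta\eps^{-\theta})$. We have $\zeta>T$ and $\|P_cu-b\|_{L^2(0,T)}<\delta$, and $|P_cu(t)-b(T)|<\delta$ at some calm time $t\in[T,T+1]$.

(b) Let $X$ be compact, $O$ open, and $V(x,O)<\beta$ for all $x\in X$. There is $T$ such that for small $\eps$ and all calm $u_0$ with $P_cu_0\in X$,
\[
\PP\big(P_cu(t)\in O\text{ at some calm time }t\le T\big)\ge\exp(-\beta\eps^{-\theta}).
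\]
\end{corollary}

\begin{proof}
We drop all but finitely many jumps of $b$, approximate the others by values of $M$, and move their times into $(0,T)$. By continuity of jump paths, this changes $b(T)$, and $b$ as an element of $L^2$, as little as we like. So we may assume that $b$ has finitely many jumps $M(h^l)$, at distinct times $t^l\in(0,T)$, with $\frac12\sum_l|h^l|_2^2<\beta$. We continue $b$ slightly beyond $T$ by \eqref{ode}.

Let $h=\sum_lh^l(\cdot-\eps^{-2}t^l)$. The summands are supported in intervals of bounded length, at mutual distances of order $\eps^{-2}\gg\ell$. Since \eqref{part} holds for a set of $s_1$ of measure at least $\ell/4$, there is a partition for $h$ that avoids these intervals. The path in Proposition \ref{key} then has exactly the jumps $M(h^l)$, at times within $g^{1/2}$ of $t^l$. By that proposition and continuity of jump paths, the assertions of (a) hold for small $r$ and $\eps$ whenever $\cZ-\Lambda Sh\in\Omega_\eps$. Lemma \ref{gauss}(b) gives the required bound on the probability.

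Part (b) follows from (a) by covering $X$ with finitely many of the balls $\{|\cdot-x|<r\}$.
\end{proof}

\section{Proof of the Large Deviation Theorem}

\begin{proof}[Proof of Theorem \ref{thm1}]
We first show that $\{I\le\alpha\}$ is compact. Let $b^l$ be a sequence in this set. Order the jumps $\xi_i^l$ of $b^l$ by decreasing size, adding zeros if necessary. By Lemma \ref{lemJ}, $|\xi_i^l|\le C(\alpha/i)^{N/2}$, which is summable in $i$ because $N\ge3$. Along a subsequence, $\xi_i^l\to\xi_i$ and $t_i^l\to t_i\in[0,T]$ for every $i$.

The functions $\Xi^l$ then converge boundedly and almost everywhere to $\Xi(t)=P_cu_0+\sum_{t_i\le t}\xi_i$. By lower semicontinuity and Fatou's lemma, $\sum J(\xi_i)\le\alpha$. Merging jumps that occur at equal times does not increase this sum, by Lemma \ref{lemJ}. So $\Xi$ defines a jump path $b$ of cost at most $\alpha$, which exists on $[0,T]$ by the boundedness assumption. By continuity of jump paths, $b^l\to b$ in $L^2$.

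By Corollary \ref{upper}(a), for every $\alpha$ and all small $\eps$,
\[
\PP\Big(\zeta\le T\ \text{ or }\ \operatorname{dist}\big(P_cu,\{I\le\alpha\}\big)>Cg^{1/4}\Big)\le\exp(-\alpha\eps^{-\theta}).
\]
This proves the claim about $\zeta$. If $\alpha<\inf_{\bar O}I$, then $\bar O$ has positive distance from the compact set $\{I\le\alpha\}$, and the upper bound follows. The lower bound is Corollary \ref{lower}(a).
\end{proof}

\section{Proof of the Lifetime Theorem}

We use the notation of Theorem \ref{thm2}, and let $\cX_r$ be the set of calm states with $|P_cu-b_*|\le r$.

\begin{lemma}\label{occup}
Let $K\subset\cB$ be compact and $\alpha,r>0$. There are $T_0\ge2$ and $j_0$ with the following property. Every jump path that stays in $K$ and has cost at most $\alpha$ is within $r$ of $b_*$ throughout all but at most $j_0$ of the intervals $[jT_0,(j+1)T_0]$, $j\ge0$.
\end{lemma}

\begin{proof}
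Choose $T_0$ such that solutions of \eqref{ode} starting in $K$ are within $r/2$ of $b_*$ after time $T_0$. By Lemma \ref{lemJ} and Gronwall's lemma there is $c_0>0$ such that jump paths from $K$ of cost at most $c_0$ on $[0,2T_0]$ are within $r$ of $b_*$ on $[T_0,2T_0]$. At most $2\alpha/c_0$ of the intervals $((j-1)T_0,(j+1)T_0]$ carry a cost larger than $c_0$.
\end{proof}

Linear stability provides a Euclidean norm $|\cdot|_\circ$ and $r_0>0$ such that
\begin{equation}\label{mono}
\langle\bF(x)-\bF(x'),x-x'\rangle_\circ\le0\qquad\text{if }|x-b_*|,\,|x'-b_*|\le2r_0 .
\end{equation}
Hence a jump path from $b_*$ with small $\sum|\xi_i|$ satisfies $|b(t)-b_*|_\circ\le\sum|\xi_i|_\circ$ for all $t$. By Lemma \ref{lemJ}, $V_->0$. The inequality $V_-\le V_+$ follows by taking $x=b_*$ in the definition of $V_+$.

\begin{lemma}\label{return}
Let $0<\alpha<V_-$. For every sufficiently small $r>0$ there is $T$ such that, for small $\eps$ and all $u_0\in\cX_r$,
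\[
\PP\big(\tau_D>T\text{ and }u(t)\in\cX_r\text{ for some }t\in[1,T]\big)\ge1-\exp(-\alpha\eps^{-\theta}).
\]
\end{lemma}

\begin{proof}
There is a compact set $K\subset D\cap\cB$ that contains all jump paths from $b_*$ of cost at most $\alpha$. Decrease $r_0$ so that the closed $r_0$-neighbourhood $K'$ of $K$ lies in $D\cap\cB$.

Let $b'$ be a jump path of cost at most $\alpha$ from a point within $r$ of $b_*$, and let $b$ be the path from $b_*$ with the same jumps. The difference $b'-b$ is absolutely continuous. Consider it as long as $|b'-b|\le r_0$. By \eqref{mono}, $|b'-b|_\circ$ does not increase while $|b-b_*|\le r_0$. At other times it grows at a bounded exponential rate, and by Lemma \ref{occup} these times have bounded total length. Thus $|b'-b|\le Cr$, with $C$ independent of $r$. For small $r$ it follows that $b'$ never leaves $K'$.

By Lemma \ref{occup} for $K'$, there is $T$ such that every such $b'$ is within $r/2$ of $b_*$ throughout some unit interval in $[1,T]$. Corollary \ref{upper}(a) now gives the return to $\cX_r$. Since $K'$ has positive distance from $\R^n\setminus D$, Corollary \ref{upper}(b) gives $\tau_D>T$ on the same event.
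\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Lower bound.} Let $0<\alpha<V_-$ and take $r$ as in Lemma \ref{return}. The orbit of $P_cu_0$ stays in a compact subset of $D$ and converges to $b_*$. On a fixed time interval, jump paths of small cost are uniformly close to it. By Corollary \ref{upper}, with probability tending to one $u$ enters $\cX_r$ before $\tau_D$. We then apply Lemma \ref{return} at successive returns to $\cX_r$ that are at least one time unit apart. For every integer $j$ this gives
\[
\PP(\tau_D\le j)\le o(1)+j\exp(-\alpha\eps^{-\theta}),
\]
with $o(1)$ independent of $j$. As $\alpha<V_-$ was arbitrary, the lower bound follows.

\emph{Upper bound.} Let $\beta>V_+$, and consider calm initial states with mean in $D$. By Corollary \ref{lower}(b) there is $T$ with
\begin{equation}\label{try}
\PP(\tau_D\le T)\ge\exp(-\beta\eps^{-\theta}).
\end{equation}
We claim that, with probability at least $1-\exp(-(\beta+1)\eps^{-\theta})$, either $\tau_D\le T+1$ or there is a calm time in $[T,T+1]$.

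With this probability $\cZ=z+\Lambda Sh$, where $z\in\Omega_\eps$ and $\frac12|h|_2^2\le\beta+1$. Choose $R$ with $|x|\le R-2$ on $D$, and let $b$ be the path from Proposition \ref{key}. Let $j\le q$ be maximal with $|b|\le R$ on $[0,t_j)$. For small $\eps$, a solution of \eqref{ode} cannot pass from $|b|\le R-1$ to $|b|>R$ in time $g^{1/2}$. Hence $j\ge1$, and if $j<q$ then $|b(t_j)|>R-1$. In that case $\tau_D\le t_j$ by Proposition \ref{key}. If $j=q$, then $t_q$ is calm. This proves the claim.

Let $\pi_i$ be the supremum of $\PP(\tau_D>i(T+1))$ over the initial states considered. The claim, \eqref{try} and the strong Markov property at the first calm time $t\ge T$ give
\[
\pi_{i+1}\le e^{-(\beta+1)\eps^{-\theta}}+\big(1-e^{-\beta\eps^{-\theta}}\big)\pi_i,
\quad\text{so}\quad
\pi_i\le e^{-\eps^{-\theta}}+\big(1-e^{-\beta\eps^{-\theta}}\big)^i .
\]
As $\beta>V_+$ was arbitrary, the upper bound follows.

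\emph{Equality of the constants.} For $x\in\cB$ and open $O$ we have $V(x,O)\le V(b_*,O)$. Indeed, a path can first follow \eqref{ode} until it is close to $b_*$, and continuity of jump paths applies.

In case (ii) this gives $V_-(D_\lambda)\le V_+(D_\lambda)=V(b_*,\R^n\setminus\bar D_\lambda)\le V_-(D_{\lambda'})$ for $\lambda<\lambda'$. So equality holds at every continuity point of the monotone function $\lambda\mapsto V_-(D_\lambda)\in(0,\infty]$.

In case (i), Lemma \ref{lemJ} implies $J(\xi)\le C|\xi|^{2/N}$. Every point outside $D$ is a limit of points outside $\bar D$. Hence $V(x,\R^n\setminus\bar D)=0$ for $x\in\partial D$, and $V_+=V(b_*,\R^n\setminus\bar D)$. A path that leaves the compact set $\{x:\operatorname{dist}(x,\R^n\setminus D)\ge r\}$ can leave $\bar D$ with one more jump, of size at most $r$. Thus $V_+\le V_-+Cr^{2/N}$ for all small $r$.
\end{proof}

\section{Proof of the Transition Theorem}

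\begin{lemma}\label{apriori}
Let $n=1$, and let $\cF$ have odd degree and negative leading coefficient. Then $\zeta=\infty$, and $\EE\|u(1)\|\le C$ uniformly in $u_0\in E$ and $\eps\le1$.
\end{lemma}

\begin{proof}
By Young's inequality there are $c,C_1>0$ with $\cF(v+z)\le-cv^m+C_1(1+|z|^m)$ for $v\ge0$ and $z\in\R$. Let
\[
y(s)=C_1\eps^2\int_0^se^{(s-r)\cA}\big(1+|\cZ(r)|^m\big)dr\ge0,\qquad
\lambda(s)=\big(c(m-1)\eps^2s\big)^{-1/(m-1)},
\]
and $\chi=\hat u-\cZ-y-\lambda$. For $s>0$, $\chi$ solves the heat equation with homogeneous Neumann condition and source
\[
\eps^2\big[\cF(\hat u)-C_1(1+|\cZ|^m)+c\lambda^m\big]\in L^2(G).
\]
This source is nonpositive where $\chi>0$. Testing with $\chi_+$ shows that $\|\chi_+\|_{L^2}$ does not increase. It tends to $0$ as $s\downarrow0$, so $\chi\le0$.

The same argument for $-\hat u$ gives $|\hat u-\cZ|\le y+\lambda$, after adjusting the constants. By \eqref{semi}, $y$ is locally bounded in $L^\infty$, so there is no explosion. At $s=\eps^{-2}$ we have $\lambda\le C$ and
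\[
\EE\|y\|_{L^\infty}\le C\eps^2\int_0^{\eps^{-2}}(1+r^{-1/2})\,dr\le C .
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $J_\pm=J(b_\pm-b_0)$, as given by \eqref{scalarJ}.

(a) On $(-\infty,b_0)$ the drift points towards $b_-$. So a jump path from $b_-$ can leave $[b_--\delta,b_-+\delta]$, where $\delta<b_0-b_-$, only if $\sum|\xi_i|>\delta$. As $2/N<1$, this costs at least $J(\delta)$. For $D=(-R,b_0)$ with large $R$ we therefore have $V_-\ge J_-$. Since $\tau\ge\tau_D$, Theorem \ref{thm2} gives the lower bounds for $\tau$ and $\EE\tau$.

Conversely, $V(x,(b_+-r,b_++r))\le J_-$ for every $x\in\R$. From $x<b_0$ we follow \eqref{ode} to a point near $b_-$, jump just beyond $b_0$, and follow \eqref{ode} again. From $x\ge b_0$ an arbitrarily small jump suffices. Let $\beta>J_-$. By Lemma \ref{apriori}, $\|u(1)\|\le2C$ with probability at least $\frac12$. Corollary \ref{lower}(b) then gives $T$ such that $\PP(\tau\le T)\ge\frac12\exp(-\beta\eps^{-\theta})$ for all $u_0\in E$. By the Markov property,
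\begin{equation}\label{Etau}
\sup_{u_0\in E}\EE\tau\le2T\exp(\beta\eps^{-\theta}).
\end{equation}
This and Markov's inequality give the upper bounds.

(b) Choose $J_-<\beta<\beta'<\alpha<J_+$ and put $T_\eps=\lceil\exp(\beta'\eps^{-\theta})\rceil$. We apply Lemma \ref{return} at $b_*=b_+$ with $D=(b_0,R)$, for which $V_-\ge J_+$ as above. Take $r$ small and the corresponding $T$. Let $\sigma_0$ be the first visit to $\cX_r$, and $\sigma_{j+1}$ the first visit from time $\sigma_j+1$ on.

By \eqref{Etau}, these times are finite and $\EE\sigma_0=o(T_\eps)$. By Lemma \ref{return}, with probability at least $1-T_\eps\exp(-\alpha\eps^{-\theta})=1-o(1)$ the intervals $[\sigma_j,\sigma_j+T]$, $0\le j<T_\eps$, cover $[\sigma_0,\sigma_0+T_\eps]$. Jump paths of small cost that start within $r$ of $b_+$ stay within $2r$ of it. By Corollary \ref{upper}(a), the expected time in $[\sigma_j,\sigma_j+T]$ during which $|P_cu-b_+|>3r$ is therefore $o(1)$, uniformly in $j$. Altogether
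\[
\sup_{u_0\in E}\frac1{T_\eps}\int_0^{T_\eps}\PP\big(|P_cu(t)-b_+|>3r\big)\,dt\to0 .
\]
The Markov property at the multiples of $T_\eps$ gives (b).
\end{proof}

\subsection{Applications of the main theorems}

We return to the two examples of \cite{MB}, on $G=(0,1)^2$. On side $i=1,\dots,4$ the noise is $\sum_{l\ge1}\alpha_{i,l}B_{i,l}(t)\sqrt2\cos(\pi l\,\cdot)$, with independent Brownian motions and $0<\sum\alpha_{i,l}^2<\infty$.

\subsubsection{Physical Application (Nonlinear Heat Eq.)}

Let $\cA=\Delta$ and $\cF(u)=u-u^3$. Then $\bF(b)=(1-3C_2)b-b^3$ with $C_2=\EE P_c\cZ_\infty(0)^2$. Let $\Sigma$ be the set of frequencies $l$ with $\alpha_{i,l}\ne0$ for some $i$. An \emph{odd relation} is an identity $\pm l_1\pm\dots\pm l_j=0$ with $j$ odd and $l_1,\dots,l_j\in\Sigma$, where repetitions are allowed.

\begin{theorem}\label{square}
(a) If two adjacent sides are forced, then $k=1$.

(b) If only one side or two opposite sides are forced, and there is an odd relation, then $2k+1$ is the length of the shortest one. In particular, $\Sigma=\{1,2k\}$ gives the index $k$.

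(c) In all other cases $k=\infty$. Moreover, for every $\eps$ and every constant $u_0>0$, almost surely $P_cu(t)\ge0$ for all $t\ge0$.
\end{theorem}

\begin{proof}
(a) By symmetry, let the side $x_2=0$ be forced at frequency $l$ and the side $x_1=0$ at frequency $l'$. The corresponding harmonic functions are multiples of
\[
H_1=\cos(\pi lx_1)\cosh(\pi l(1-x_2)),\qquad H_2=\cos(\pi l'x_2)\cosh(\pi l'(1-x_1)).
\]
The integral of $H_1^2H_2$ factorizes. The factor in $x_1$ has a nonnegative integrand and is positive. The factor in $x_2$ is
\[
\frac12\int_0^1\cosh(2\pi l(1-x_2))\cos(\pi l'x_2)\,dx_2=\frac{l\sinh(2\pi l)}{\pi(4l^2+l'^2)}>0 .
\]
So $P_c(H_1+\lambda H_2)^3\neq0$ for some $\lambda$, and $k=1$ by Lemma \ref{static}.

(b) We may assume that only horizontal sides are forced. Extend all functions evenly and $2$-periodically in $x_1$, and expand them in $e^{i\pi lx_1}$, $l\in\mathbb Z$. The frequencies of $v_0$ lie in $\pm\Sigma$. The semigroup preserves frequencies and products add them. Hence the frequencies of $f_j$ and $v_j$ are sums of $2j+1$ elements of $\pm\Sigma$. If the shortest odd relation has length $2k+1$, then $P_cf_j\equiv0$ for $j<k$. It remains to show that $M_k\not\equiv0$.

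Let $\Sigma'$ be the set of frequencies in a shortest relation. We apply Lemma \ref{static} with $\bar v_0=\sum_{l\in\Sigma'}\cos(\pi lx_1)\chi_l(x_2)$. Here $\chi_l$ is $\cosh(\pi lx_2)$ or $\cosh(\pi l(1-x_2))$, according to a side on which $l$ is forced. We have
\[
\bar f_j=-\sum_{i_1+i_2+i_3=j-1}\bar v_{i_1}\bar v_{i_2}\bar v_{i_3}.
\]
On a frequency $l\ne0$, the operator $(-\Delta)^{-1}$ acts as the Neumann resolvent $(\pi^2l^2-\partial_{x_2}^2)^{-1}$, which preserves strict positivity. The frequency $0$ does not occur for $j<k$. By induction on $j\le k$, the coefficient of $e^{i\pi lx_1}$ in $(-1)^j\bar f_j$ is strictly positive if $l$ is a sum of $2j+1$ elements of $\pm\Sigma'$, and zero otherwise. In particular $(-1)^kP_c\bar f_k>0$.

For $\Sigma=\{1,2k\}$, an odd relation uses $1$ an even number of times, and so uses $2k$ an odd number of times. It then uses $1$ at least $2k$ times. The shortest length is thus $2k+1$.

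(c) Here we may again assume that only horizontal sides are forced, and there is no odd relation. The first part of (b) gives $k=\infty$. For $l,l'\in\Sigma$ with greatest common divisor $e$, the relation $(l'/e)l-(l/e)l'=0$ must have even length. So $l/e$ and $l'/e$ are both odd. Hence all elements of $\Sigma$ are odd multiples of the same power $2^a$.

Regard $\hat u$ as a solution on the cylinder $(\R/2\mathbb Z)\times(0,1)$, and let $\cT$ be the translation by $2^{-a}$ in $x_1$. Then $\cT\cZ=-\cZ$. So $y=\hat u+\cT\hat u$ is the mild solution of
\[
\partial_sy=\Delta y+\eps^2\big(1-\hat u^2+\hat u\,\cT\hat u-(\cT\hat u)^2\big)y,\qquad y(0)=2u_0>0,
\]
with homogeneous Neumann condition. For a bounded potential such a solution is nonnegative. The potential here is continuous in time with values in $L^{p/2}$, and by \eqref{semi} the solution depends continuously on it in that norm. Truncating the potential therefore gives $y\ge0$, and so $2P_c\hat u=P_cy\ge0$.
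\end{proof}

Consider cases (a) and (b). If $3C_2<1$, then by Theorem \ref{thm3} the mean transition time between the states $\pm\sqrt{1-3C_2}$ is
\[
\exp\Big(\big(1+o(1)\big)\,\frac12\Big(\frac{1-3C_2}{\mu^2}\Big)^{\frac1{2k+1}}\eps^{-\frac{4k}{2k+1}}\Big).
\]
If $3C_2>1$, the noise stabilizes the unstable state $0$. For $D=(-r,r)$, the argument in the proof of Theorem \ref{thm3}(a) gives $V_-=V_+=J(r)$. Hence
\[
\eps^{\frac{4k}{2k+1}}\log\tau_D\to\tfrac12(r/\mu)^{\frac2{2k+1}}\qquad\text{in probability.}
\]
In case (c) with $3C_2<1$, a solution started at one of the two stable states never reaches the other. So no choice of the $\alpha_{i,l}$ gives an Arrhenius law for the transitions.

\subsubsection{Chemical Application}

For the cubic auto-catalytic reaction, $\cF(u)=\kappa u_1u_2^2\,(-1,1)$ with a rate $\kappa>0$. Let the two species be forced by independent noises of the above form. Then
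\[
\bF(b)=\kappa b_1(b_2^2+C_2)\,(-1,1),
\]
where $C_2$ is the spatially averaged variance of the second component of $\cZ_\infty(0)$.

Suppose that on one side, say $x_2=1$, the second species is forced at a frequency $l$ and the first at $2l$. In Lemma \ref{static} we may then take
\[
\bar v_0=\big(\cos(2\pi lx_1)\cosh(2\pi lx_2),\ \cos(\pi lx_1)\cosh(\pi lx_2)\big),
\]
for which $P_c\cP(\bar v_0)\neq0$. Thus $k=1$ and $\theta=4/3$. There is $c\in(0,\infty)$ with $J(\lambda(-1,1))=c|\lambda|^{2/3}$, and $J=\infty$ off this line.

Jump paths of finite cost conserve $b_1+b_2$, and on each such line $\langle\bF(b),b\rangle\le C(1+|b|^2)$. So Theorem \ref{thm1} applies. At this speed the only deviations from the effective kinetics are instantaneous conversions between the two species. Converting an amount $\lambda$ has cost $c|\lambda|^{2/3}$ in either direction, although the reaction is irreversible. The backward jumps are possible because an additive Gaussian flux does not keep the concentrations nonnegative.

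\end{document}
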